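\documentclass[12pt,a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{geometry}
\usepackage{enumitem}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}

\title{Building a flame edge by edge: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
A digraph with root $r$ is a flame if the ingoing edges of each vertex $v\neq r$ can be reached from $r$ along pairwise edge-disjoint paths. Jank\'o and Jo\'o proved that the edge set $E$ of any flame, finite or infinite, has a well-order of type $|E|$ all of whose initial segments are flames. We give a short, self-contained proof of their theorem. It rests on a single lemma, which we prove by induction on the size of a finite edge set.
\end{abstract}
\maketitle

\section{Introduction}

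Let $D$ be a possibly infinite digraph with a root $r$ that is not the head of any edge. We call $D$ a flame if, for each vertex $v\neq r$, the ingoing edges of $v$ are the last edges of pairwise edge-disjoint paths from $r$ to $v$. The notion goes back to Lov\'asz \cite{Lov} and Calvillo-Vives \cite{CV}, who found that every finite rooted digraph has a spanning subflame with the same local edge-connectivities from the root. Jo\'o \cite[Theorem 1.2]{Greedoid} showed that the subflames of a finite rooted digraph form a greedoid, so a finite flame can be built through subflames one edge at a time. Szeszl\'er \cite{Sze} showed that it can also be built one branching at a time. Jank\'o and Jo\'o extended the edge-by-edge construction to flames of any size.

\begin{theorem}[Jank\'o and Jo\'o {\cite[Theorem 1.2]{JJ}}]\label{thm: main}
If $D=(V,E)$ is a flame, then $E$ admits a well-order of type $|E|$ such that $(V,F)$ is a flame whenever $F$ is an initial segment.
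\end{theorem}

The only earlier proof we know of is the one in \cite{JJ}. It finds the next edge by means of the largest `tight' set of a vertex. This takes twelve preparatory statements, including a transfinite construction for intersections of `fillable' sets and several uses of contraction and of the augmenting path lemma. We replace all of them with Lemma~\ref{lem: key}. Given a subflame $F$ and a path system with finitely many edges outside $F$, one reachability test shows that either one of these edges can be added to $F$, or the paths can be rerouted to use fewer of them. The proof uses neither Menger's theorem nor the finite case of Theorem~\ref{thm: main}.

Several ingredients are borrowed. Fixing witnessing paths in advance, and passing through the edge sets that are closed under them in countable steps, is the strategy of \cite[Section 4]{JJ}. The splicing of paths in Case~1 below comes from \cite[Lemma 3.1]{Greedoid}. Rerouting along a residual cycle and reading off cuts from residual reachability are classical flow techniques (see \cite{FF,PQ}). Finally, Lemma~\ref{lem: key} is close in spirit to a remark of Jo\'o \cite[Section 4]{Vertex} on enlarging a vertex-flame by a path system whose set of new edges is minimal.

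Section~\ref{sec: notation} fixes the notation, Section~\ref{sec: prep} contains the key lemma, and Section~\ref{sec: main} derives Theorem~\ref{thm: main} from it.

\section{Notation and terminology}\label{sec: notation}

Throughout, $D=(V,E)$ is a digraph with root $r$. Parallel edges are allowed, while loops and ingoing edges of $r$ are not. A set $F\subseteq E$ also stands for the rooted digraph $(V,F)$, and $F+e:=F\cup\{e\}$. An edge \emph{enters} $X\subseteq V$ if its head is in $X$ and its tail is not, and it \emph{leaves} $X$ if it enters $V\setminus X$. We write $\delta_F(X)$ for the set of edges in $F$ that enter $X$, and $\delta_F(v)$ for $\delta_F(\{v\})$.

Paths, cycles and walks are finite and directed. Paths and cycles are treated as edge sets. Every vertex is reachable from itself. For $v\neq r$, a \emph{$v$-system} is a set $\mathcal{P}$ of pairwise edge-disjoint paths from $r$ to $v$, and it \emph{covers} the subsets of $\bigcup\mathcal{P}$. Thus $F$ is a \emph{flame} if, for each $v\neq r$, some $v$-system in $F$ covers $\delta_F(v)$. Finite sets count as countable.

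\section{Preparations}\label{sec: prep}

\begin{lemma}\label{lem: key}
Let $F\subseteq E$ be a flame, and let $\mathcal{P}$ be a $v$-system in $D$ that covers $\delta_F(v)$ and for which $K:=(\bigcup\mathcal{P})\setminus F$ is finite. Then there are distinct $g_1,\dots,g_n\in K$, with $n\geq 0$, such that $F\cup\{g_1,\dots,g_i\}$ is a flame for every $i\leq n$, and $F\cup\{g_1,\dots,g_n\}$ contains the last edges of all paths in $\mathcal{P}$.
\end{lemma}

\begin{proof}
We use induction on $|K|$. If $K=\emptyset$, take $n=0$. Otherwise, let $H$ be the digraph that arises from $F\cup K$ by reversing the edges in $\bigcup\mathcal{P}$. Edges keep their names in $H$, but directions refer to $D$ unless $H$ is mentioned.

Let $X$ be the set of vertices from which one can reach, in $H$, a vertex that is the head in $D$ of an edge of $K$. No edge enters $X$ in $H$. Hence:
\begin{enumerate}[label=(\alph*)]
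\item\label{item: heads} every edge of $K$ has its head in $X$;
\item\label{item: enter} every edge of $\delta_{F\cup K}(X)$ lies on a path of $\mathcal{P}$;
\item\label{item: leave} no edge of a path of $\mathcal{P}$ leaves $X$.
\end{enumerate}

\medskip
\noindent\textbf{Case 1.} \emph{Some $g\in K$ enters $X$.}

It is enough to show that $F+g$ is a flame, for then we can put $g_1:=g$ and apply the induction hypothesis to $F+g$ and $\mathcal{P}$. Only the head $w\in X$ of $g$ needs to be checked.

For $f\in\delta_{F+g}(X)$, take the path of $\mathcal{P}$ through $f$ given by \ref{item: enter}, and let $S_f$ be its initial segment ending with $f$. By \ref{item: leave}, all vertices of $S_f$ but the last are outside $X$. In particular, $S_g$ shows that $r\notin X$. It also follows that the segments $S_f$ come from distinct paths, so they are edge-disjoint. By \ref{item: heads}, the set $S_f\setminus\{f\}$ avoids $K$, so $S_f\subseteq F+g$.

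Take a $w$-system in $F$ covering $\delta_F(w)$. On each of its paths, find the last edge $f$ that enters $X$, and replace the initial segment ending with $f$ by $S_f$. The part after $f$ stays inside $X$, so the result is a path from $r$ to $w$ with the same last edge. The edges $f$ used here are distinct and differ from $g$. Therefore the new paths together with $S_g$ form a $w$-system in $F+g$ that covers $\delta_{F+g}(w)$.

\medskip
\noindent\textbf{Case 2.} \emph{No edge of $K$ enters $X$.}

We find a $v$-system $\mathcal{P}'$ with the same last edges as $\mathcal{P}$ such that $(\bigcup\mathcal{P}')\setminus F\subsetneq K$. The induction hypothesis for $F$ and $\mathcal{P}'$ then completes the proof.

By \ref{item: heads}, every edge of $K$ now has its tail in $X$. The edges of $K$ are reversed in $H$, so any walk in $H$ that ends with an edge of $K$ extends to a longer such walk. Since $K$ is finite and nonempty, some edge of $K$ lies on a closed walk of $H$, and hence on a cycle $C$ of $H$. The system $\mathcal{P}$ uses all ingoing and no outgoing edges of $v$ in $F\cup K$. Thus no edge enters $v$ in $H$, and $C$ avoids $v$.

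Let $P_1,\dots,P_k$ be the finitely many paths of $\mathcal{P}$ that share an edge with $C$, and consider the finite edge set
\[
Z:=(P_1\cup\dots\cup P_k)\mathbin{\triangle} C\subseteq F\cup K.
\]
It is disjoint from $K\cap C$ and from the other paths of $\mathcal{P}$. To form $Z$ from $P_1\cup\dots\cup P_k$, we add the unreversed edges of $C$ and delete the reversed ones. As $C$ is a cycle of $H$, this preserves outdegree minus indegree at every vertex. In $Z$ this difference is therefore $k$ at $r$, $-k$ at $v$, and $0$ elsewhere.

Consequently $Z$ includes $k$ edge-disjoint paths from $r$ to $v$. Indeed, while the difference at $r$ is positive, a walk from $r$ that repeats no edge can get stuck only at $v$, so we can remove a path from $r$ to $v$ and repeat. Since $C$ avoids $v$, the set $\delta_Z(v)$ consists of the last edges of $P_1,\dots,P_k$, so the $k$ new paths end with exactly these edges. Substituting them for $P_1,\dots,P_k$ gives $\mathcal{P}'$.
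\end{proof}

\section{Proof of Theorem~\ref{thm: main}}\label{sec: main}

Let $D$ be a flame. For each $v\neq r$, fix a $v$-system $\{P_e: e\in\delta_E(v)\}$ in which $P_e$ ends with $e$. Call $A\subseteq E$ \emph{closed} if $P_e\subseteq A$ for all $e\in A$ (these are the `$\mathcal{P}$-respecting' sets of \cite{JJ}). The fixed paths show that closed sets are flames. Any union of closed sets is closed. Since paths are finite, every edge lies in a countable closed set.

\begin{lemma}\label{lem: block}
If $A\subseteq B$ are closed and $B\setminus A$ is countable, then $B\setminus A$ has a well-order of type at most $\omega$ such that the union of $A$ with any finite initial segment is a flame.
\end{lemma}

\begin{proof}
Fix an auxiliary enumeration of $B\setminus A$ of type at most $\omega$. We list the edges of $B\setminus A$ in rounds, finitely many in each. Let $F$ be the flame consisting of $A$ and the edges listed so far. If $F\neq B$, let $e$ be the first edge of $B\setminus F$ in the auxiliary enumeration, and let $v$ be its head.

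The $v$-system $\{P_f: f\in\delta_F(v)+e\}$ covers $\delta_F(v)$ and lies in $B$. All but finitely many of its paths lie in $A$, because $A$ is closed and $F\setminus A$ is finite. So Lemma~\ref{lem: key} applies, and we append the edges $g_1,\dots,g_n\in B\setminus F$ that it provides. One of them is $e$. Hence every edge of $B\setminus A$ is listed after finitely many rounds.
\end{proof}

If $E$ is countable, then the theorem is Lemma~\ref{lem: block} with $A=\emptyset$ and $B=E$.

Suppose that $\kappa:=|E|$ is uncountable. Write $E=\bigcup_{\alpha<\kappa}C_\alpha$, where each $C_\alpha$ is countable and closed, and put $A_\alpha:=\bigcup_{\beta<\alpha}C_\beta$. The countable blocks $A_{\alpha+1}\setminus A_\alpha$ for $\alpha<\kappa$ partition $E$. Order each block by Lemma~\ref{lem: block}, applied to $A_\alpha\subseteq A_{\alpha+1}$, and concatenate the blocks in the order of their indices. In the resulting well-order, a proper initial segment is the union of some $A_\alpha$ with a finite initial segment of $A_{\alpha+1}\setminus A_\alpha$. It is therefore a flame of size at most $|\alpha|+\aleph_0<\kappa$. Hence the order type is $\kappa$, and since $E$ itself is a flame, the proof is complete.\qed

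\begin{thebibliography}{9}

\bibitem{CV}
G.~Calvillo-Vives, \emph{Optimum branching systems}, Ph.D. thesis, University of Waterloo, 1978.

\bibitem{FF}
L.~R.~Ford, Jr. and D.~R.~Fulkerson, \emph{Flows in networks}, Princeton University Press, 1962.

\bibitem{JJ}
Zs.~Jank\'o and A.~Jo\'o, \emph{Well-order a flame}, arXiv:2602.01184 (2026).

\bibitem{Vertex}
A.~Jo\'o, \emph{Vertex-flames in countable rooted digraphs preserving an Erd\H{o}s--Menger separation for each vertex}, Combinatorica \textbf{39} (2019), 1317--1333. Section numbers refer to arXiv:1710.03931.

\bibitem{Greedoid}
A.~Jo\'o, \emph{Greedoids from flames}, J. Graph Theory \textbf{98} (2021); arXiv:2008.09107.

\bibitem{Lov}
L.~Lov\'asz, \emph{Connectivity in digraphs}, J. Combin. Theory Ser. B \textbf{15} (1973), 174--177.

\bibitem{PQ}
J.-C.~Picard and M.~Queyranne, \emph{On the structure of all minimum cuts in a network and applications}, Math. Programming Stud. \textbf{13} (1980), 8--16.

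\bibitem{Sze}
D.~Szeszl\'er, \emph{On some algorithmic and structural results on flames}, arXiv:2502.10052 (2025).

\end{thebibliography}
\end{document}
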